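\documentclass{amsart}

\usepackage{mathrsfs}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem*{thma}{Theorem~A}
\newtheorem*{thmb}{Theorem~B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\power}{\mathscr{P}}
\newcommand{\rest}{{\restriction}}
\newcommand{\mc}{\mathcal}
\newcommand{\bb}{\mathbb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\Coll}{\mathrm{Coll}}
\newcommand{\code}{\mathrm{code}}
\newcommand{\ISP}{\mathsf{ISP}}
\newcommand{\ITP}{\mathsf{ITP}}
\newcommand{\GMP}{\mathsf{GMP}}
\newcommand{\G}{\mathsf{G}}
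\newcommand{\ZFC}{\mathsf{ZFC}}

\begin{document}

\title{Guessing models and slender tree properties up to $\aleph_{\omega+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Starting from infinitely many supercompact cardinals, we build a model in which $2^{\aleph_n}=\aleph_{n+2}$ for all $n<\omega$ and, for every regular $\kappa$ with $\aleph_2\leq\kappa\leq\aleph_{\omega+1}$, the $\kappa$-guessing models are stationary in every $\power_\kappa H(\Theta)$. Equivalently, every $\kappa$-slender $(\kappa,\lambda)$-list has an ineffable branch, for all $\lambda\geq\kappa$. This answers a question of Jakob and lifts Neeman's theorem on the tree property up to $\aleph_{\omega+1}$ to slender lists of all heights. The degree of guessing is optimal for this cardinal arithmetic. From an inaccessible limit of supercompact cardinals, we also obtain the principle at every double successor of a regular cardinal. The main tool is a collapse whose conditions assign a set of possible values to each coordinate.
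\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Much of the work on the tree property is organized around a question of Magidor: can it hold at every regular cardinal above $\aleph_1$? Mitchell \cite{mitchell_72} obtained it at $\aleph_2$, Abraham \cite{abraham} at $\aleph_2$ and $\aleph_3$, Cummings and Foreman \cite{cf} at every $\aleph_{n+2}$, and Neeman \cite{neeman} at every regular cardinal in $[\aleph_2,\aleph_{\omega+1}]$. The same question arises for the two-cardinal tree properties of Wei\ss\ \cite{weiss}, which express supercompactness in a form that makes sense at small cardinals. For \emph{thin} lists, the constructions just mentioned have proved adaptable. Fontanella \cite{fontanella} and Unger \cite{unger} showed that the ineffable tree property $\ITP$ holds at every $\aleph_{n+2}$ in the Cummings--Foreman model, and Hachtman and Sinapova \cite{hs} obtained it at $\aleph_{\omega+1}$. Adkisson showed that Neeman's construction gives $\ITP$ at each $\aleph_{n+2}$ together with the strong tree property at $\aleph_{\omega+1}$ (see the account in \cite{adkisson}).

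Far less is known about \emph{slender} lists. The principle $\ISP(\delta,\kappa,\geq\kappa)$ says that every $\delta$-slender $(\kappa,\lambda)$-list has an ineffable branch, for all $\lambda\geq\kappa$. By work of Viale and Wei\ss\ \cite{viale_weiss}, it amounts to the existence of stationarily many $\delta$-guessing models of size less than $\kappa$. Lambie-Hanson and Stejskalov\'a \cite{lhs} studied the role of the parameter $\delta$ and proved that neither of the implications
\[
\ISP(\omega_1,\omega_2,\geq\omega_2)\Rightarrow\ISP(\omega_2,\omega_2,\geq\omega_2)\Rightarrow\ITP(\omega_2,\geq\omega_2)
\]
can be reversed. Mohammadpour and Veli\v{c}kovi\'c \cite{mv} used virtual models as side conditions to obtain the case $\delta=\omega_1$ at $\aleph_2$ and $\aleph_3$ together. Hachtman and Sinapova \cite{hs} obtained the case $\delta=\kappa$ when $\kappa$ is the successor of a limit of $\omega$-many supercompact cardinals. As far as we know, no slender tree property has been obtained at infinitely many successive cardinals. Jakob \cite[Question 8.2]{jakob} asked whether the case $\delta=\kappa$ can hold at every $\aleph_{n+2}$ while $2^{\aleph_n}=\aleph_{n+2}$ for all $n$. Our main theorem gives a positive answer and reaches one regular cardinal further.

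\begin{thma}
Suppose that there are infinitely many supercompact cardinals. Then there is a forcing extension in which
\begin{enumerate}
\item $\ISP(\kappa,\kappa,\geq\kappa)$ holds for every regular $\kappa$ with $\aleph_2\leq\kappa\leq\aleph_{\omega+1}$;
\item $2^{\aleph_n}=\aleph_{n+2}$ for all $n<\omega$.
\end{enumerate}
\end{thma}

Given clause (2), the first parameter in clause (1) cannot be lowered at any of these cardinals (Proposition \ref{optimal_prop}). Thus, for each such $\kappa$, there are stationarily many $\kappa$-guessing models that are not $\delta$-guessing for any $\delta<\kappa$. Models of this kind were asked for by Viale \cite{viale} and were found at a single cardinal in \cite{hs} and in \cite{lhs}. The method also gives a global result.

\begin{thmb}
Suppose that there is an inaccessible limit of supercompact cardinals. Then there is a model of $\ZFC$ in which $\ISP(\kappa,\kappa,\geq\kappa)$ holds for $\kappa=\aleph_{\omega+1}$ and for every $\kappa$ that is the double successor of a regular cardinal.
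\end{thmb}

We do not settle the companion problem \cite[Question 8.1]{jakob}, which asks for $\omega_1$-guessing models at every $\aleph_{n+2}$ and requires a different cardinal arithmetic.

Let us indicate why a new forcing is used. In the standard models of the tree property at successive cardinals, an embedding is lifted by means of a master condition that comes from a generic filter for a term forcing. A branch lemma for thin trees then removes that filter. However, such a filter is approximated by the relevant elementary submodel without being guessed by it. In our collapse a master condition is obtained simply by intersecting sets of possible values with the submodel, so no term generic is ever added. The collapse is also a product over any partition of its coordinates, which makes its quotients easy to analyze.

Several ideas are borrowed. Deriving approximation from strongly generic conditions is due to Mitchell \cite{mitchell_approx}, and the order on our collapse is in the spirit of Easton products and of Shelah's pure and apure extensions. At $\aleph_{\omega+1}$ we choose the future $\omega_1$ by a reflection argument, as in \cite{neeman}, and we reduce to a narrow system, as in \cite{ms} and \cite{hs}. The new step there is Lemma \ref{bounding_lemma}, which produces a narrow system without any thinness assumption.

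Section \ref{background_section} reviews guessing models. Section \ref{collapse_section} defines the collapse, and Section \ref{preservation_section} proves the preservation lemmas. Theorem A is proved in Sections \ref{alephn_section} and \ref{singular_section}. Section \ref{global_section} contains Theorem B and the optimality result.

\section{Background on guessing models} \label{background_section}

Let $\delta\leq\kappa$ be uncountable cardinals, with $\kappa$ regular. A \emph{$(\kappa,\lambda)$-list} chooses a set $d_x\subseteq x$ for each $x\in\power_\kappa\lambda$. It is \emph{$\delta$-slender} if, for all large $\Theta$, club many $N\in\power_\kappa H(\Theta)$ contain $d_{N\cap\lambda}\cap z$ for each $z\in N\cap\power_\delta\lambda$. An \emph{ineffable branch} is a set $d$ with $d\cap x=d_x$ for stationarily many $x$. We shall work only with the following reformulation.

\begin{definition}
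Let $x\in N\prec H(\Theta)$. A set $d\subseteq x$ is \emph{$(\delta,N)$-approximated} if $d\cap z\in N$ for all $z\in N\cap\power_\delta x$. It is \emph{$N$-guessed} if $d\cap N=e\cap N$ for some $e\in N$. The model $N$ is \emph{$\delta$-guessing for $x$} if every $(\delta,N)$-approximated subset of $x$ is $N$-guessed, and it is \emph{$\delta$-guessing} if this holds for all $x\in N$. We write $\GMP(\delta,\kappa,\geq\kappa)$ if the $\delta$-guessing models are stationary in $\power_\kappa H(\Theta)$ for every regular $\Theta\geq\kappa$.
\end{definition}

\begin{fact}[\cite{viale_weiss}, {\cite[\S 4]{lhs}}] \label{gmp_fact}
For regular uncountable cardinals $\delta\leq\kappa$, the principles $\ISP(\delta,\kappa,\geq\kappa)$ and $\GMP(\delta,\kappa,\geq\kappa)$ are equivalent.
\end{fact}

Let $\G(\kappa,\lambda)$ say that stationarily many $N\in\power_\kappa H(\chi)$ are $\kappa$-guessing for $\lambda$. This does not depend on the regular cardinal $\chi>\lambda$, and it gets stronger as $\lambda$ increases. If $N$ is $\kappa$-guessing for $\lambda$, $\Theta\in N$ and $|H(\Theta)|\leq\lambda$, then $N\cap H(\Theta)$ is $\kappa$-guessing, as one sees by using an injection in $N$. It therefore suffices for Theorems A and B to arrange $\G(\kappa,\lambda)$ for all large $\lambda$.

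A \emph{Magidor model for $\kappa$} is a model $M\prec H(\Theta)$ such that $\kappa\in M$, $|M|<\kappa$, $M\cap\kappa\in\kappa$, and the transitive collapse of $M$ is $H(\bar\Theta)$ for some regular $\bar\Theta$. We write $\pi$ for the collapsing map and $\bar x$ for $\pi(x)$. Note that $\bar\kappa=M\cap\kappa$ and that $M$ is closed under sequences of length less than $\bar\kappa$. By Magidor \cite{magidor}, if $\kappa$ is supercompact and $\Theta>\kappa$ is regular, then every element of $H(\Theta)$ belongs to a Magidor model for $\kappa$.

For inaccessible $\kappa$ and $\sigma<\kappa$, let $f_\kappa(\sigma)$ be the least $\gamma\in[\sigma,\kappa)$ such that $\sigma$ is not $\gamma$-supercompact, or $0$ if there is none. This function depends only on $V_\kappa$. The next lemma is essentially due to Menas \cite{menas}.

\begin{lemma} \label{menas_lemma}
Let $\kappa$ be supercompact, let $\lambda\geq\kappa$, and let $\Theta$ be a sufficiently large regular cardinal. Every $x\in H(\Theta)$ belongs to a Magidor model $M$ for $\kappa$ such that $\lambda\in M$ and $\bar\lambda<f_\kappa(\bar\kappa)$.
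\end{lemma}

\begin{proof}
Among the Magidor models containing $x$ and $\lambda$, choose $M$ with $\bar\kappa$ least. By elementarity, $\bar\kappa$ is $\bar\lambda$-supercompact. If it were supercompact in $V_\kappa$, there would be a Magidor model $M'\prec H(\bar\Theta)$ for $\bar\kappa$ containing $\bar x$ and $\bar\lambda$. Then $\pi^{-1}[M']$ would contradict the choice of $M$.
\end{proof}

\section{A collapse with set-valued conditions} \label{collapse_section}

Fix cardinals $\theta<\nu<\kappa$, with $\nu$ Mahlo. Let $\Sigma$ be the set of inaccessible cardinals in $(\theta,\nu)$ that are closed under $f_\nu$, so $\Sigma$ is stationary in $\nu$. For $\sigma\in\Sigma$, let $\sigma^\dagger$ be the next element of $\Sigma$. We assign a \emph{rank} $\|x\|$ to certain sets $x$:
\begin{itemize}
\item a singleton has rank $0$;
\item if $\sigma\in\Sigma$ and $\sigma\leq|x|<\sigma^\dagger$, then $x$ has rank $\sigma$;
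\item if $|x|\geq\nu$, then $x$ has rank $\nu$.
\end{itemize}
Other sets have no rank. If $\beta\in\Sigma\cup\{\nu\}$ and $x$ has a rank, then $\|x\|<\beta$ if and only if $|x|<\beta$.

\begin{definition}
Let $I=[\nu,\kappa)\times\nu$. A condition in $\E=\E(\theta,\nu,\kappa)$ is a function $p$ on $I$ such that
\begin{itemize}
\item for each $(\xi,\gamma)\in I$, either $p(\xi,\gamma)=\xi$, or $p(\xi,\gamma)$ is a subset of $\xi$ of rank less than $\nu$;
\item the second alternative holds for fewer than $\nu$-many coordinates.
\end{itemize}
These coordinates form the \emph{support} of $p$. We set $q\leq p$ if
\begin{enumerate}
\item[(i)] for each $i\in I$, either $q(i)=p(i)$, or $q(i)\subseteq p(i)$ and $\|q(i)\|<\|p(i)\|$;
\item[(ii)] for each $\sigma\in\Sigma$, the set $\{i\in I\mid \|p(i)\|\leq\sigma\text{ and }q(i)\neq p(i)\}$ has size less than $\sigma$.
\end{enumerate}
\end{definition}

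Think of $p(\xi,\gamma)$ as the set of values that a generic function from $\nu$ to $\xi$ may still take at $\gamma$. The order is transitive: if $r\leq q\leq p$ and $r(i)\neq p(i)$, then either $q(i)\neq p(i)$, or $r(i)\neq q(i)=p(i)$. We identify a condition with its restriction to its support. The poset is unchanged in any extension that has the same ${<}\nu$-sequences of ordinals and in which $\nu$ is still Mahlo.

For $J\subseteq I$, let $\E_J$ consist of the conditions with support in $J$, and write $G_J=G\cap\E_J$ for a generic $G$. Let $I_\alpha=[\nu,\alpha)\times\nu$.

\begin{proposition} \label{basic_prop}
\leavevmode
\begin{enumerate}
\item For every $J\subseteq I$, the poset $\E$ is isomorphic to $\E_J\times\E_{I\setminus J}$ by restriction.
\item Every directed subset of $\E$ of size less than $\min\Sigma$ has a lower bound.
\item $\E$ forces that $|\xi|=|\nu|$ for all $\xi\in[\nu,\kappa)$.
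\item If $\alpha\in(\nu,\kappa]$ is inaccessible, then $\E_{I_\alpha}=\E\cap V_\alpha$ is $\alpha$-Knaster.
\end{enumerate}
\end{proposition}

\begin{proof}
Clause (1) is clear from the definition. For (2), let $D$ be directed, and let $q(i)$ be the value of least rank among the $p(i)$ with $p\in D$. By directedness it is unique, and (i) holds for $q$ and each $p\in D$. Every coordinate at which $q$ differs from $p$ is one at which some extension of $p$ in $D$ differs from $p$. Since each $\sigma\in\Sigma$ is regular and larger than $|D|$, (ii) holds as well.

Any one value $p(i)$ can be shrunk to any of its singletons. So $\E$ adds a surjection from $\nu$ onto each $\xi\in[\nu,\kappa)$, which gives (3). Clause (4) follows from (1) and the $\Delta$-system lemma.
\end{proof}

We often use (1) in the following form. If $q$ and $q'$ extend $p$, then so does any function that agrees with $q$ on some set and with $q'$ elsewhere.

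\section{Preservation lemmas} \label{preservation_section}

We keep the notation of the previous section. The first lemma shows that $\E$ has approximation properties over all of its subproducts.

\begin{lemma} \label{approx_lemma}
Let $q\in\E$ and $J\subseteq K\subseteq I$. Suppose that one of the following holds:
\begin{itemize}
\item $\alpha=\nu$;
\item $\alpha\in\Sigma$, the set $\Sigma\cap\alpha$ is stationary in $\alpha$, and $\|q(i)\|\leq\alpha$ for all $i\in K$.
\end{itemize}
Let $\bb S$ be $\alpha$-c.c., and let $G\times S$ be $(\E\times\bb S)$-generic with $q\in G$.
\begin{enumerate}
\item Every set of ordinals of size less than $\alpha$ in $V[G_K][S]$ is contained in a set of size less than $\alpha$ in $V$.
\item If $b\in V[G_K][S]$ is a set of ordinals and $b\cap x\in V[G_J][S]$ for all $x\in V$ with $|x|<\alpha$, then $b\in V[G_J][S]$.
\end{enumerate}
\end{lemma}

\begin{proof}
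Let $\bb Q$ be the part of $\E_K$ below $q\rest K$. In either case, if $p'\leq p$ in $\bb Q$, then $p'$ differs from $p$ at fewer than $\alpha$-many coordinates, and its values there have size less than $\alpha$.

Fix $(p,u_0)\in\bb Q\times\bb S$ and a name to be specified below. Choose $Z\prec H(\Theta)$ containing all of these objects such that $\beta:=Z\cap\alpha$ belongs to $\Sigma$, $|Z|=\beta$, and $Z$ is closed under ${<}\beta$-sequences. This is possible because $\Sigma\cap\alpha$ is stationary. Define $p^Z(i)=p(i)\cap Z$ for $i\in K\cap Z$, and $p^Z(i)=p(i)$ otherwise. Only values of rank at least $\alpha$ are changed, at most $\beta$-many of them, and the new values have rank $\beta$. So $p^Z\leq p$.

Given $r\leq p^Z$ in $\bb Q$, let $D=\{i\in K\cap Z\mid r(i)\neq p^Z(i)\}$. Let $\hat r$ agree with $r$ on $D$ and with $p$ elsewhere, so $r\leq\hat r\leq p$. All values of $p^Z$ on $K\cap Z$ are subsets of $Z$ of rank at most $\beta$. Hence $|D|<\beta$, and each $r(i)$ with $i\in D$ is a subset of $Z$ of size less than $\beta$. Thus $\hat r\in Z$.

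\begin{claim} \label{amalgam_claim}
Suppose that $s\leq\hat r$ in $\bb Q$ and $s\in Z$. Let $r*s$ agree with $s$ on $F=\{i\mid s(i)\neq\hat r(i)\}$ and with $r$ elsewhere. Then $r*s$ extends both $r$ and $s$.
\end{claim}

\begin{proof}
Off $F$, $s$ agrees with $\hat r$, so $r*s\leq s$. By elementarity, $F$ and the sets $s(i)$ for $i\in F$ are subsets of $Z$ of size less than $\beta$. For $i\in F$ there are two possibilities. Either $r(i)=\hat r(i)$, or else $\hat r(i)=p(i)$ and $r(i)=p(i)\cap Z$ has rank $\beta$. In both cases $s(i)\subseteq r(i)$ and $\|s(i)\|<\|r(i)\|$, which gives (i). Clause (ii) holds for $\sigma\geq\beta$ because $|F|<\beta$. For $\sigma<\beta$, every $i\in F$ with $\|r(i)\|\leq\sigma$ falls under the first possibility, so (ii) follows from $s\leq\hat r$.
\end{proof}

Since $\bb S$ is $\alpha$-c.c., every antichain of $\bb S$ that belongs to $Z$ is a subset of $Z$.

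For (1), let the name be $\dot h$, for a function from some $\delta<\alpha$ to the ordinals. Let $(r,u)\leq(p^Z,u_0)$ and $\epsilon<\delta$. For densely many $u'\leq u_0$ there is $s\leq\hat r$ such that $(s,u')$ decides $\dot h(\epsilon)$. So there are such $u'$ and $s$ in $Z$ with $u'$ compatible with $u$. The value decided lies in $Z$, and $(s,u')$ is compatible with $(r,u)$ by Claim \ref{amalgam_claim}. Hence $(p^Z,u_0)$ forces that the range of $\dot h$ is contained in $Z$.

For (2), suppose that $(p,u_0)$ forces $\dot b$ to be a counterexample. Choose $(r,u)\leq(p^Z,u_0)$ forcing $\dot b\cap Z=\dot c$, where $\dot c$ is an $(\E_J\times\bb S)$-name. The set $\dot b$ is forced to lie outside $V[G_J][S]$. So for densely many $u'\leq u_0$ there are $s_0,s_1\leq\hat r$ and $\zeta$ such that
\begin{itemize}
\item $s_0\rest J=s_1\rest J$;
\item $(s_0,u')$ and $(s_1,u')$ decide ``$\zeta\in\dot b$'' in opposite ways.
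\end{itemize}
As before, we can find these objects in $Z$, with $u'$ compatible with $u$. The conditions $r*s_0$ and $r*s_1$ agree on $J$. Extend their common restriction to $J$, together with a common extension of $u$ and $u'$, to decide ``$\zeta\in\dot c$''. This decision is incompatible with one of the two decisions about $\dot b$, a contradiction.
\end{proof}

The second lemma shows that coordinates of high rank do not contribute to short sequences. For $\alpha\in\Sigma$ and $q\in\E$, let $K(q)=\{i\in I\mid\|q(i)\|\leq\alpha\}$. This set grows as $q$ is extended.

\begin{lemma} \label{closure_lemma}
Suppose that $\alpha\in\Sigma$, $\delta<\alpha^\dagger$ and $|\bb S|<\alpha^\dagger$, and let $G\times S$ be $(\E\times\bb S)$-generic. For every $b\subseteq\delta$ in $V[G][S]$ there is $q\in G$ such that $b\in V[G_{K(q)}][S]$.
\end{lemma}

\begin{proof}
Write $q'\leq^*q$ if $q'\leq q$ and $q'$ agrees with $q$ on $K(q)$. A $\leq^*$-decreasing sequence of length less than $\alpha^\dagger$ is eventually constant at each coordinate, and its limit is a $\leq^*$-lower bound. Indeed, (ii) holds for $\sigma\geq\alpha^\dagger$ by regularity, and for $\sigma\leq\alpha$ no relevant coordinate is changed.

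For a partial function $x$ on $I$, let $q^x$ be the result of overwriting $q$ by $x$. Call $x$ a \emph{modification} of $q$ if its domain is a subset of $K(q)$ of size less than $\alpha$ and $q^x\leq q$. If $q'\leq^*q$, then $x$ is also a modification of $q'$, and $(q')^x\leq q^x$. Every $r\leq q$ has the form $(q')^y$, where $q'\leq^*q$ and $y$ is a modification of $q$.

Fix a name $\dot b$ and a condition $q_0$. We build a $\leq^*$-decreasing sequence $\langle q_t\mid t\leq\alpha\rangle$ and an increasing continuous sequence of sets $A_t\subseteq K(q_t)$ of size less than $\alpha^\dagger$, with $A_0=\emptyset$. At stage $t$, consider all triples $(x,u,\zeta)$ such that $x$ is a modification of $q_t$ with domain in $A_t$, $u\in\bb S$ and $\zeta<\delta$. There are fewer than $\alpha^\dagger$ of them, and we treat them one at a time, taking limits at limit steps. If $q$ is the current condition, extend $(q^x,u)$ to some $(r,u')$ deciding ``$\zeta\in\dot b$''. Write $r=(q')^y$ as above, replace $q$ by $q'$, and put the domain of $y$ into $A_{t+1}$. Note that $(q'')^y$ extends both $r$ and $(q'')^x$ for every $q''\leq^*q'$.

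Let $q=q_\alpha$ and $A=A_\alpha$. Every extension of $q\rest A$ in $\E_A$ is given by a modification, whose domain lies in some $A_t$ with $t<\alpha$. So for each $\zeta<\delta$, the pairs $(q^y\rest A,u')$ such that $y$ has domain in $A$ and $(q^y,u')$ decides ``$\zeta\in\dot b$'' are dense below $q\rest A$ in $\E_A\times\bb S$. Hence $q$ forces that $\dot b\in V[G_A][S]$.
\end{proof}

At the bottom of each block of cardinals we use Mitchell's forcing \cite{mitchell_72}. Let $\theta=\theta^{<\theta}$ be regular. A condition in $\M(\theta,\kappa)$ is a pair $(a,f)$ such that
\begin{itemize}
\item $a$ is a partial function from $\kappa\times\theta$ to $2$ of size less than $\theta$;
\item $f$ is a function whose domain is a subset of $\kappa$ of size at most $\theta$, and each $f(\xi)$ is a nice $\Add(\theta,\xi+1)$-name for a condition in $\Add(\theta^+,1)$.
\end{itemize}
We set $(a',f')\leq(a,f)$ if $a'\supseteq a$, the domain of $f'$ contains that of $f$, and $a'$ forces $f'(\xi)\leq f(\xi)$ for all $\xi$ in the domain of $f$. Write $f'\leq^*f$ if $(\emptyset,f')\leq(\emptyset,f)$. The following facts are standard (see \cite{abraham}).
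\begin{itemize}
\item The poset is $\theta$-directed closed, and $\leq^*$ is $\theta^+$-closed.
\item If $(a',f')\leq(a,f)$, then $f'$ can be replaced by an equivalent $f''\leq^*f$: let $f''(\xi)$ be $f'(\xi)$ below the restriction of $a'$ to $(\xi+1)\times\theta$, and $f(\xi)$ elsewhere.
\item If $\kappa>\theta$ is inaccessible, then the poset is $\kappa$-Knaster, preserves $\theta^+$ and forces $\kappa=\theta^{++}$.
\end{itemize}
Restriction to $\alpha<\kappa$ is a projection onto $\M(\theta,\alpha)$, and we write $H_\alpha$ for the induced generic. The next lemma is due to Mitchell. We include the proof because we need it in models in which $\kappa$ is not inaccessible.

\begin{lemma} \label{mitchell_lemma}
Let $\alpha<\kappa$ and $|\bb S|\leq\theta$, and let $H\times S$ be $(\M(\theta,\kappa)\times\bb S)$-generic. If $b\in V[H][S]$ is a set of ordinals and $b\cap x\in V[H_\alpha][S]$ for all $x\in V$ with $|x|\leq\theta$, then $b\in V[H_\alpha][S]$.
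\end{lemma}

\begin{proof}
Suppose that $(a_0,f_0,u_0)$ forces $\dot b$ to be a counterexample. Let $a\supseteq a_0$, $f\leq^*f_0$ and $u\leq u_0$. Then $(a,f,u)$ has extensions $(a^0,f^0,u')$ and $(a^1,f^1,u')$ that have the same restriction to $\alpha$ and decide some statement ``$\zeta\in\dot b$'' in opposite ways. We may assume that $f^0,f^1\leq^*f$, and that $a^k(\alpha,\gamma)=k$ for some $\gamma$ and both $k$. Let $f'$ agree with $f^0$ and $f^1$ below $\alpha$. For $\xi\geq\alpha$, let $f'(\xi)$ name $f^k(\xi)$, where $k$ is the generic bit at $(\alpha,\gamma)$. Then $f'\leq^*f$, and the conditions $(a^k,f',u')$ still make opposite decisions.

Take $Z\prec H(\Theta)$ of size $\theta$ that contains $\theta$, all elements of $\bb S$ and the relevant parameters, and is closed under ${<}\theta$-sequences. Build a $\leq^*$-decreasing $\theta$-sequence of elements of $Z$ that carries out the above step for every pair $(a,u)\in Z$ below $(a_0,u_0)$, with witnesses in $Z$. Let $f^*$ be a lower bound. Extend $(a_0,f^*,u_0)$ to a condition $(a,f,u)$ forcing that $\dot b\cap Z$ equals a given $(\M(\theta,\alpha)\times\bb S)$-name. Let $a^0,a^1,u',\zeta$ be the witnesses for $(a\cap Z,u)$. The conditions $(a\cup a^k,f,u')$ extend $(a,f,u)$, have the same restriction to $\alpha$, and disagree about ``$\zeta\in\dot b$''. This is impossible, as in the proof of Lemma \ref{approx_lemma}.
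\end{proof}

\section{Guessing models at the $\aleph_n$'s} \label{alephn_section}

We first isolate what is needed of the forcing below a given supercompact cardinal.

\begin{theorem} \label{guessing_thm}
Let $\kappa$ be supercompact, and let $\E=\E(\theta,\kappa,\kappa')$ for some $\theta<\kappa<\kappa'$. Let $\LL\subseteq V_\kappa$ be a $\kappa$-c.c.\ poset, and let $G\times H$ be $(\E\times\LL)$-generic. Suppose that the following hold for all sufficiently large inaccessible $\alpha<\kappa$:
\begin{enumerate}
\item[(a)] $\LL\cap V_\alpha$ is an $\alpha$-c.c.\ regular suborder of $\LL$;
\item[(b)] writing $H_\alpha=H\cap V_\alpha$, if $b\in V[G][H]$ is a set of ordinals and $b\cap x\in V[G][H_\alpha]$ for all $x\in V$ with $|x|<\alpha$, then $b\in V[G][H_\alpha]$.
\end{enumerate}
Then, in $V[G][H]$, $\kappa$ is regular and $\G(\kappa,\lambda)$ holds for all $\lambda\geq\kappa'$. The witnesses can be taken of the form $M[G][H]\cap H(\chi)$, where $M\in V$ is a Magidor model for $\kappa$.
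\end{theorem}

\begin{proof}
Regularity of $\kappa$ follows from Lemma \ref{approx_lemma}(1). Fix $\lambda\geq\kappa'$, a regular $\chi>\lambda$, a condition $(p,\ell)$ and a name $\dot C$ for a club in $\power_\kappa H(\chi)$. By Lemma \ref{menas_lemma}, choose a Magidor model $M\prec H(\Theta)$ containing all of these objects, with $\bar\lambda<f_\kappa(\alpha)$, where $\alpha=M\cap\kappa$. We also put into $M$ a bound above which (a) and (b) hold. By elementarity, $\alpha\in\Sigma$ and $\Sigma\cap\alpha$ is stationary in $\alpha$. Since $\alpha^\dagger$ is closed under $f_\kappa$, we have $\bar\lambda<\alpha^\dagger$.

Let $J=I\cap M$. Every $s\in\E\cap M$ has its support in $J$, and its values on its support are subsets of $M$ of size less than $\alpha$. Let $s^M(i)=s(i)\cap M$ for $i\in J$, and $s^M(i)=s(i)$ otherwise. The values that change become sets of size between $\alpha$ and $\bar\lambda$, hence of rank $\alpha$. So $s^M\in\E_J$ and $s^M\leq s$.

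The map $s\mapsto s^M$ is an isomorphism from $\E\cap M$ onto the part of $\E_J$ below $1^M$, where $1$ is the trivial condition. It preserves the order in both directions because, in $\E\cap M$, clause (ii) is automatic for $\sigma\geq\alpha$. It is onto because an extension of $1^M$ in $\E_J$ changes fewer than $\alpha$-many values, each to a subset of $M$ of size less than $\alpha$, and $M$ is closed under ${<}\alpha$-sequences.

By density, we may assume that $(p^M,\ell)\in G\times H$. Then $\bar G=\pi[G\cap M]$ is $V$-generic for $\pi(\E)$, and $V[\bar G]=V[G_J]$. By (a), $H\cap M=H_\alpha$ is generic over this model. Let $N=M[G][H]$. Then $N$ has the same ordinals as $M$, so $N\cap H(\chi)\in\dot C^{G\times H}$. Moreover, $\pi$ extends to an isomorphism from $N$ onto $H(\bar\Theta)[\bar G][H_\alpha]$, and this model contains every subset of $\bar\lambda$ that lies in $V[G_J][H_\alpha]$.

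Let $d\subseteq\lambda$ be $(\kappa,N)$-approximated, and put $b=\pi[d\cap N]$. If $x\in V$ is a subset of $\bar\lambda$ of size less than $\alpha$, then $z=\pi^{-1}[x]$ belongs to $M$. Hence
\[
b\cap x=\pi(d\cap z)\in V[G_J][H_\alpha].
\]
We now descend in three steps.
\begin{itemize}
\item By (b), $b\in V[G][H_\alpha]$.
\item By Lemma \ref{closure_lemma}, $b\in V[G_{K(q)}][H_\alpha]$ for some $q\in G$. We may take $q\leq p^M$, so that $J\subseteq K(q)$.
\item By Lemma \ref{approx_lemma}(2), $b\in V[G_J][H_\alpha]$.
\end{itemize}
Thus $b=\pi(e)$ for some $e\in N$, and $e\cap N=d\cap N$.
\end{proof}

The next proposition supplies the two kinds of lower forcing that we use.

\begin{proposition} \label{lower_prop}
The hypotheses of Theorem \ref{guessing_thm} on $\LL$ hold in each of the following cases.
\begin{enumerate}
\item $\LL=\M(\tau,\kappa)\times\bb S$, where $\tau=\tau^{<\tau}\leq\theta$ and $\bb S\in V_\kappa$ has size at most $\tau$.
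\item $\LL=\E(\tau,\theta,\kappa)\times\bb S$, where $\theta$ is Mahlo and $\bb S\subseteq V_\theta$ is $\theta$-c.c.
\end{enumerate}
\end{proposition}

\begin{proof}
In both cases, $\LL\cap V_\alpha$ is obtained by restricting the first factor to $\alpha$. It is the product of an $\alpha$-Knaster poset and a small one, and likewise for $\LL$ itself. This gives (a) and the $\kappa$-c.c. The poset $\E(\theta,\kappa,\kappa')$ adds no $\theta$-sequences, so the first factor has the same definition in $V[G]$. Clause (b) now follows by working in $V[G]$. In case (1) apply Lemma \ref{mitchell_lemma}. In case (2) apply Lemma \ref{approx_lemma}(2) at the cardinal $\theta$, with $K=I$ and $J=I_\alpha$.
\end{proof}

We now describe the model for Theorem A. Let $\langle\kappa_n\mid 2\leq n<\omega\rangle$ be an increasing sequence of supercompact cardinals, with supremum $\mu$. By iterating Laver's preparation \cite{laver} (see \cite{apter}), we may assume that each $\kappa_n$ remains supercompact after $\kappa_n$-directed closed forcing. For $n\geq3$, let
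\[
\E_n=\E(\kappa_{n-1},\kappa_n,\kappa_{n+1}).
\]
Let $\bb U$ be the full-support product $\prod_{n\geq3}\E_n$, and let $W$ be a generic extension by $\bb U$. For $n\geq2$, let $W_n\subseteq W$ be the extension by $\prod_{m>n}\E_m$. This product is $\kappa_n^+$-directed closed, so $\kappa_n$ is supercompact in $W_n$. Note that $W_2=W$.

For each infinite cardinal $\rho<\kappa_2$, let
\[
\LL_\rho=\Coll(\omega,\rho)*(\dot\E_2\times\dot\M),
\]
where $\dot\E_2$ names $\E(\omega_1,\kappa_2,\kappa_3)$ and $\dot\M$ names $\M(\omega,\kappa_2)$. Using nice names, we regard $\LL_\rho$ as a subset of $V_{\kappa_3}$. It is the same poset in $V$ and in $W$. The final model will be an extension of $W$ by $\LL_\rho$, for a value of $\rho$ chosen in the next section.

\begin{corollary} \label{alephn_cor}
For every $\rho$, the following hold in any extension of $W$ by $\LL_\rho$. For all $n\geq2$ we have $\kappa_n=\aleph_n$ and $\ISP(\aleph_n,\aleph_n,\geq\aleph_n)$. For all $n<\omega$ we have $2^{\aleph_n}=\aleph_{n+2}$.
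\end{corollary}

\begin{proof}
Let $g$ be the generic for $\Coll(\omega,\rho)$. We apply Theorem \ref{guessing_thm} with $\kappa=\kappa_n$ and $\E=\E_n$.

If $n=2$, work over $W[g]$, in which $\kappa_2$ is supercompact, and use Proposition \ref{lower_prop}(1) with $\LL=\M$. If $n\geq4$, work over $W_n$ and use Proposition \ref{lower_prop}(2), with $\bb S=\LL_\rho\times\prod_{3\leq m<n-1}\E_m$.

If $n=3$, work over $W_3$ with $\LL=\LL_\rho$. Here $\LL\cap V_\alpha$ is obtained by restricting $\dot\E_2$ to $I_\alpha$, and (a) holds as before. For (b), apply Lemma \ref{approx_lemma}(2) in $W[g]$ to $\E_2$, at the cardinal $\kappa_2$ and with $\bb S=\M$. This suffices because every set of ordinals of size less than $\kappa_2$ in $W[g]$ is covered by such a set in $V$.

So each $\kappa_n$ is regular and satisfies $\ISP(\kappa_n,\kappa_n,\geq\kappa_n)$. Over $W[g]$, the poset $\E_2$ is countably closed and $\M$ preserves $\omega_1$. The cardinals in $(\omega_1,\kappa_2)$ and in each $(\kappa_n,\kappa_{n+1})$ are collapsed, so $\kappa_n=\aleph_n$.

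All reals are added by $\Coll(\omega,\rho)*\dot\M$, so $2^{\aleph_0}\leq\aleph_2$. For $n\geq2$, Lemma \ref{approx_lemma}(1) shows that every subset of $\aleph_{n-1}$ has an $(\E_n\times\LL)$-name of size less than $\kappa_n$. There are only $\kappa_{n+1}$-many such names, so $2^{\aleph_{n-1}}\leq\aleph_{n+1}$. The reverse inequalities follow from the tree property, by Specker's theorem \cite{specker}.
\end{proof}

We also need guessing models in $W$ itself.

\begin{corollary} \label{w_cor}
In $W$, let $m\geq4$ and $\lambda\geq\mu$, and let $\chi>\lambda$ be regular. Then there are stationarily many $N\in\power_{\kappa_m}H(\chi)$ such that $N$ is $\kappa_m$-guessing for $\lambda$, and every subset of $N$ of size less than $\kappa_{m-1}$ is contained in an element of $N$ of size less than $\kappa_{m-1}$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{guessing_thm} over $W_m$ with $\LL=\prod_{3\leq k<m}\E_k$. A subset of $M[G][H]$ of size less than $\kappa_{m-1}$ is given by a set of names in $M$ of the same size. By Lemma \ref{approx_lemma}(1) and the closure of $\E_m$, this set of names is covered by a set $X\in W_m$ of size less than $\kappa_{m-1}$. Then $X\cap M\in M$, and the interpretations of its members form the required element.
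\end{proof}

\section{Guessing models at $\aleph_{\omega+1}$} \label{singular_section}

Throughout this section we work in $W$, and we fix a cardinal $\lambda>\mu$. Each $\LL_\rho$ has size $\kappa_3$, and we identify it with a subset of $\kappa_3$ where convenient. A \emph{code} is a subset $v$ of $\lambda\times\kappa_3$. For every $\rho$ we read $v$ as an $\LL_\rho$-name, with interpretation
\[
v^H=\{\zeta\mid(\zeta,\ell)\in v\text{ for some }\ell\in H\}.
\]
Fix a well-ordering of the codes. For $y\subseteq\lambda$ in $W[H]$, let $\code(y)$ be the least code $v$ with $v^H=y$.

A \emph{narrow system} is a sequence $\vec L=\langle L_z\mid z\in\power_{\mu^+}\lambda\rangle$ such that, for some $n\geq3$, each $L_z$ is a set of at most $\kappa_n$-many codes. The first lemma says that coherence in a narrow system is accounted for by a small set of codes, uniformly in $\rho$.

\begin{lemma} \label{system_lemma}
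For every narrow system $\vec L$ there are $z_1\in\power_{\mu^+}\lambda$ and a set $B$ of fewer than $\mu$-many codes with the following property. For every $z\supseteq z_1$ in $\power_{\mu^+}\lambda$ there is $z'\supseteq z$ in $\power_{\mu^+}\lambda$ such that, for all $\rho$ and all $\LL_\rho$-generic $H$, if $v\in L_z$, $v'\in L_{z'}$ and $v^H\cap z=(v')^H\cap z$, then $v^H\cap z=b^H\cap z$ for some $b\in B$.
\end{lemma}

\begin{proof}
Suppose that $|L_z|\leq\kappa_n$ for all $z$. Let $N$ be as in Corollary \ref{w_cor} for $m=n+2$ and a large $\chi$. We may assume that $\kappa_n\subseteq N$ and that $N$ contains $\vec L$ and the sequence of posets $\LL_\rho$. Let $z_N=\bigcup(N\cap\power_{\mu^+}\lambda)$. For each triple $\tau=(v',\rho,\ell)$ with $v'\in L_{z_N}$ and $\ell\in\LL_\rho$, let
\[
Z_\tau=\{z\in N\cap\power_{\mu^+}\lambda\mid\exists v\in L_z\ (\ell\Vdash_{\LL_\rho}v\cap z=v'\cap z)\}.
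\]
If $Z_\tau$ is not cofinal in $N\cap\power_{\mu^+}\lambda$, choose $z_\tau\in N\cap\power_{\mu^+}\lambda$ that is contained in no member of $Z_\tau$.

Suppose instead that $Z_\tau$ is cofinal, and consider the code
\[
D=\{(\zeta,\ell')\mid\ell'\leq\ell\text{ and }\ell'\Vdash_{\LL_\rho}\zeta\in v'\}.
\]
For $z\in Z_\tau$, the set $D\cap(z\times\kappa_3)$ is definable from $z$, $\rho$, $\ell$ and a witness $v\in L_z\subseteq N$, so it belongs to $N$. Hence $D$ is $(\kappa_m,N)$-approximated, and there is a code $b_\tau\in N$ with $b_\tau\cap N=D\cap N$. For $z\in Z_\tau$, the restrictions of $b_\tau$ and $D$ to $z\times\kappa_3$ both lie in $N$ and agree on $N$, so they are equal. Therefore $\ell\Vdash b_\tau\cap z=v'\cap z$ for all $z\in Z_\tau$.

There are at most $\kappa_n$-many triples. By the covering property of $N$, there are $z_1\in N\cap\power_{\mu^+}\lambda$ containing every $z_\tau$, and a set $B\in N$ of fewer than $\mu$-many codes containing every $b_\tau$. By Fodor's lemma, a single pair $(z_1,B)$ works for stationarily many $N$.

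Given $z\supseteq z_1$, choose such an $N$ with $z\in N$, and let $z'=z_N$. If $\ell\in H$ forces $v\cap z=v'\cap z$, then $z\in Z_\tau$ for $\tau=(v',\rho,\ell)$. Since $z\supseteq z_1$, the set $Z_\tau$ must be cofinal, and $b_\tau$ is as required.
\end{proof}

We need a closer description of $\LL_\rho$. On a dense set, a condition is a triple $(s,a,t)$, where $s\in{}^{<\omega}\rho$, $a\in\Add(\omega,\kappa_2)$, and $t$ is a $\Coll(\omega,\rho)$-name for a pair $(e,f)$ with $e\in\dot\E_2$ and $(\emptyset,f)\in\dot\M$. Write $t'\leq^*t$ if the empty condition forces that $e'\leq e$ and $f'\leq^*f$. Then:
\begin{enumerate}
\item[(L1)] Every $\leq^*$-decreasing sequence of length less than $\rho^+$ has a lower bound, since it is countable in the extension by $\Coll(\omega,\rho)$.
\item[(L2)] If $(s',a',t')\leq(s,a,t)$, then $(s',a',t'')\leq(s',a',t')$ for some $t''\leq^*t$.
\item[(L3)] If the $s_i$ are pairwise incompatible and $t_i\leq^*t$ for each $i$, then there is $t'\leq^*t$ such that $s_i\Vdash t'=t_i$ for each $i$.
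\end{enumerate}
By (L1) and (L2), $\LL_\rho$ is a projection of the product of a $\rho^+$-c.c.\ poset and a $\rho^+$-closed poset. So every countable set of ordinals in the extension is covered by a set of size at most $\rho$ in $W$.

Recall that $\kappa_2$ is supercompact in $W$. Let $\Theta$ be a large regular cardinal, and let $P\prec H(\Theta)$ be a Magidor model for $\kappa_2$. Assume that $P$ contains $\lambda$, the sequence of the $\kappa_n$, the sequence of the posets $\LL_\rho$ and the well-ordering of the codes. From now on, put
\[
\rho=\bar\mu=\sup_n\bar\kappa_n,\qquad M=\bigcup\{L\in P\mid|L|<\mu\},\qquad\mc Z=P\cap\power_{\mu^+}\lambda.
\]
Then $M=\{h(\xi)\mid h\in P\text{ is a function with domain }\mu\text{ and }\xi<\mu\}$ is an elementary submodel of $H(\Theta)$ of size $\mu$. It includes $P\cup\mu$, and $M\cap\lambda=\bigcup\mc Z$. The poset $\LL_\rho$ is both an element and a subset of $M$. So if $H$ is $\LL_\rho$-generic, then $M[H]\prec H(\Theta)^{W[H]}$ and $M[H]\cap W=M$.

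The map $\pi$ is an order isomorphism from $\mc Z$ onto $\power_{\rho^+}\bar\lambda$. Hence any $\rho$-many members of $\mc Z$ in $W$ have an upper bound in $\mc Z$, and $\mc Z$ is countably directed in $W[H]$.

\begin{lemma} \label{bounding_lemma}
Let $H$ be $\LL_\rho$-generic, and let $d\subseteq\lambda$ be $(\mu^+,M[H])$-approximated. Then there is a narrow system $\vec L\in P$ such that $\code(d\cap z)\in L_z$ for all $z\in\mc Z$.
\end{lemma}

\begin{proof}
For $z\in\mc Z$, let $\iota(z)=\code(d\cap z)$. It belongs to $M[H]\cap W=M$. For $n\geq3$, let $\mc F_n$ be the family of all sets of codes that belong to $P$ and have size at most $\kappa_n$. By applying $\pi$, we see that any $\bar\kappa_n$-many members of $\mc F_n$ have an upper bound in $\mc F_n$. Also, $|X\cap P|\leq\bar\kappa_n$ for $X\in\mc F_n$.

For $L\in\mc F_n$ and $z\in\mc Z$, let $X(L,z)$ be the set of codes $w$ such that, for some $v\in L$, some $\rho'$ and some $\ell\in\LL_{\rho'}$, the condition $\ell$ forces $w=\code(v\cap z)$. Each triple $(v,\rho',\ell)$ yields at most one $w$, so $X(L,z)\in\mc F_n$. If $z\subseteq z'$ are in $\mc Z$ and $\iota(z')\in L$, then $\iota(z)\in X(L,z)$. Since $\mc Z$ is countably directed in $W[H]$, it follows that there is a single $n$ such that $\iota(z)\in\bigcup\mc F_n$ for all $z\in\mc Z$. Let $\ell_0\in H$ force this, and write $\mc F=\mc F_n$.

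Call a condition $\ell$ \emph{bounding} if for every $z\in\mc Z$ there is $L\in\mc F$ such that $\ell\Vdash\dot\iota(z)\in L$. It suffices to show that bounding conditions are dense below $\ell_0$. Indeed, a bounding condition in $H$ gives a function $z\mapsto L_z$ from $\mc Z$ to $\mc F$ in $W$. The collapsed function $\pi(z)\mapsto\pi(L_z)$ belongs to $H(\bar\Theta)$, and its preimage under $\pi$ is the desired narrow system.

Suppose then that $(s_*,a_*,t_*)\leq\ell_0$ has no bounding extension. Let $\eta=\bar\kappa_n^+$, and note that $\eta<\rho$.

\begin{claim} \label{splitting_claim}
Let $(s,a)\leq(s_*,a_*)$ and $t\leq^*t_*$. There are $z\in\mc Z$ and $t'\leq^*t$, together with pairs $(s_i,a_i)\leq(s,a)$ and codes $v_i$ for $i<\eta$, such that $(s_i,a_i,t')\Vdash\dot\iota(z)=v_i$ for each $i$, and no member of $\mc F$ contains all of the $v_i$.
\end{claim}

\begin{proof}
Let $z$ witness that $(s,a,t)$ is not bounding. Recursively choose an increasing sequence $\langle L^i\mid i<\eta\rangle$ in $\mc F$, and extensions $(s_i,a_i,t_i)$ of $(s,a,t)$ forcing $\dot\iota(z)=v_i$, where $v_i\in L^{i+1}\setminus L^i$. By (L2), we may take $t_i\leq^*t$.

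Suppose that $X\in\mc F$ and $v_i\in X$. Then $X\cap(L^{i+1}\setminus L^i)$ is a nonempty element of $P$, so it meets $P$. These sets are pairwise disjoint as $i$ varies. Hence $X$ contains $v_i$ for at most $\bar\kappa_n$-many $i$.

We may therefore thin out and reindex so that all the $s_i$ have the same length. Replacing $s_i$ by $s_i{}^\frown\langle i\rangle$ makes them pairwise incompatible, and (L3) provides $t'$.
\end{proof}

Using (L1), we apply Claim \ref{splitting_claim} repeatedly along a $\leq^*$-decreasing sequence below $t_*$, in $\omega$-many rounds. Let $A_0$ be the domain of $a_*$. In round $k$, treat all pairs $(s,a)\leq(s_*,a_*)$ such that the domain of $a$ lies in $A_k$. Let $A_{k+1}$ consist of $A_k$ and the domains of all the conditions $a_i$ produced in that round. Each $A_k$ has size at most $\rho$, so the sequence has length less than $\rho^+$. Let $t^*$ be a lower bound, let $A=\bigcup_kA_k$, and let $z^*\in\mc Z$ contain all of the sets $z$ produced.

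Extend $(s_*,a_*,t^*)$ to a condition $(s,a,t)$ forcing $\dot\iota(z^*)=v$ for some code $v$, and fix $L\in\mc F$ with $v\in L$. The pair $(s,a\rest A)$ was treated in some round, say with witnesses $z$ and $(s_i,a_i,v_i)$ for $i<\eta$. For each $i$, the triple $(s_i,a\cup a_i,t)$ is a condition forcing both $\dot\iota(z^*)=v$ and $\dot\iota(z)=v_i$. Hence every $v_i$ belongs to $X(L,z)\in\mc F$, contradicting Claim \ref{splitting_claim}.
\end{proof}

\begin{theorem} \label{singular_thm}
For every $\LL_\rho$-generic $H$, the model $M[H]$ is $\mu^+$-guessing for $\lambda$.
\end{theorem}

\begin{proof}
Let $d\subseteq\lambda$ be $(\mu^+,M[H])$-approximated, and let $\vec L\in P$ be given by Lemma \ref{bounding_lemma}. By elementarity, there are $z_1,B\in P$ as in Lemma \ref{system_lemma}, and for each $z\in\mc Z$ containing $z_1$ the corresponding $z'$ can be found in $\mc Z$. Apply that lemma to $v=\code(d\cap z)$ and $v'=\code(d\cap z')$. We get $d\cap z=b^H\cap z$ for some $b\in B$, which may depend on $z$.

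Let $z_0$ be the set of ordinals that are forced, by some condition in some $\LL_{\rho'}$, to be the least point of difference between two given members of $B$. Then $z_0\in\mc Z$, and distinct sets of the form $b^H$ with $b\in B$ differ on $z_0$. So the set $b^H$ is the same for all $z\in\mc Z$ containing $z_0\cup z_1$. Hence $d\cap M=b^H\cap M$. Finally, $b\in B\subseteq M$, so $b^H\in M[H]$.
\end{proof}

\begin{proof}[Proof of Theorem A]
We first show that, for each $\lambda>\mu$, some $\LL_{\rho}$ forces $\G(\mu^+,\lambda)$ over $W$. Otherwise, choose for each $\rho'$ a condition $\ell_{\rho'}\in\LL_{\rho'}$ and a name $\dot C_{\rho'}$ such that $\ell_{\rho'}$ forces $\dot C_{\rho'}$ to be a club in $\power_{\mu^+}H(\lambda^+)$ with no member that is $\mu^+$-guessing for $\lambda$. Choose $P$ as above so that it contains this sequence, and let $\rho=\bar\mu$. Then $\dot C_\rho\in M$. If $H$ is generic with $\ell_\rho\in H$, then $M[H]\cap H(\lambda^+)$ belongs to $\dot C_\rho^H$. This contradicts Theorem \ref{singular_thm}.

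There are only $\kappa_2$-many possible values of $\rho$. So one of them works for unboundedly many $\lambda$, and hence for all $\lambda$. Force over $W$ with this $\LL_\rho$. Since $\LL_\rho$ has size $\kappa_3$, it preserves $\mu^+$. By Corollary \ref{alephn_cor}, $\mu^+=\aleph_{\omega+1}$ in the extension, and the theorem follows from that corollary and Fact \ref{gmp_fact}.
\end{proof}

\section{A global version and the limits of the result} \label{global_section}

\begin{proof}[Proof of Theorem B]
Let $\Omega$ be the least inaccessible limit of supercompact cardinals, and let $C$ be the set of supercompact cardinals below $\Omega$. After a preparation \cite{apter}, we may assume that each $\kappa\in C$ is indestructible under $\kappa$-directed closed forcing. Every limit point $\delta<\Omega$ of $C$ is a singular strong limit cardinal, so $2^\delta=\delta^+$ by Solovay's theorem \cite{solovay}. Let $\langle\kappa_n\mid2\leq n<\omega\rangle$ list the first $\omega$ elements of $C$, with supremum $\mu$.

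To each $\kappa\in C$ above $\mu$ we attach a poset, writing $\kappa'$ for the next element of $C$.
\begin{itemize}
\item If $\kappa$ has an immediate predecessor $\theta$ in $C$, the poset is $\E(\theta,\kappa,\kappa')$.
\item Otherwise, let $\delta=\sup(C\cap\kappa)$. The poset is $\M(\delta^+,\kappa)\times\E(\delta^+,\kappa,\kappa')$.
\end{itemize}
Force with the product of these posets, with supports bounded below $\Omega$. The product is $\mu^+$-directed closed, so the $\kappa_n$ remain indestructibly supercompact and the posets $\bb U$ and $\LL_\rho$ are unchanged. Now carry out the construction for Theorem A.

Fix $\kappa\in C$ above $\mu$. The product of the posets attached to larger elements of $C$ is $\kappa^+$-directed closed, so $\kappa$ is supercompact in the extension by it. Over that model, the rest of the forcing has the form $\E\times\LL$ of Theorem \ref{guessing_thm}. If $\kappa$ has an immediate predecessor in $C$, then $\LL$ falls under Proposition \ref{lower_prop}(2). Otherwise it falls under Proposition \ref{lower_prop}(1), since the forcing below $\delta$ has size $2^\delta=\delta^+$. So $\ISP(\kappa,\kappa,\geq\kappa)$ holds in the final model.

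By Lemma \ref{approx_lemma}(1), applied at each $\kappa\in C$, the cardinal $\Omega$ remains regular and $2^\gamma\leq\kappa'$ for all $\gamma<\kappa$. Hence $\Omega$ remains inaccessible. In the final model, every cardinal in $(\aleph_1,\Omega)$ either belongs to $C$ or is one of $\delta$, $(\delta^+)^V$ and $(\delta^{++})^V$ for a limit point $\delta$ of $C$. So every double successor of a regular cardinal below $\Omega$ belongs to $C$, and the $V_\Omega$ of the final model is as required.
\end{proof}

We end by checking that the first parameter in Theorem A is optimal. The arguments are standard; compare \cite[\S 9]{lhs} for the first case and \cite{hs} for the second.

\begin{proposition} \label{optimal_prop}
Suppose that $2^{\aleph_n}=\aleph_{n+2}$ for all $n<\omega$, and let $\kappa=\nu^+$ with $\aleph_1\leq\nu\leq\aleph_\omega$. Then the $\nu$-guessing models are nonstationary in $\power_\kappa H(\Theta)$ for every regular $\Theta\geq\kappa$.
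\end{proposition}

\begin{proof}
It suffices to find a set $T$ of size $\nu$, and more than $\nu$-many sets $x\subseteq\nu$ that are $(\nu,N)$-approximated whenever $T\cup\nu\cup\{\nu\}\subseteq N\prec H(\Theta)$. If such an $N$ of size $\nu$ were $\nu$-guessing, it would contain all of these sets.

If $\nu=\aleph_\omega$, let $T$ consist of the bounded subsets of $\nu$, together with the power sets of the $\aleph_n$. As $\nu$ is a strong limit, $|T|=\nu$, and $N$ contains every subset of each of its elements of size less than $\nu$. So every $x\subseteq\nu$ is approximated.

If $\nu<\aleph_\omega$, then $2^{<\nu}=\nu^+<2^\nu$. Enumerate the bounded subsets of $\nu$ in order type $\nu^+$. For each $x\subseteq\nu$, all proper initial segments of $x$ appear in some proper initial segment of the enumeration. One such initial segment $T$, of size $\nu$, works for more than $\nu$-many $x$, and these $x$ are approximated.
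\end{proof}

\end{document}
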